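# A short proof that augmentations of the cord algebra come from irreducible KCH representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cornwell proved that every augmentation $\epsilon$ of the cord algebra of a knot with $\epsilon(\mu)\neq1$ is induced by a unique irreducible KCH representation of the knot group. We give a half-page proof, valid over every field. The augmentation defines a function $f$ on the knot group, and the representation is the span of the translates of $f$. On this space the skein relation reads $(1-m)v=v(e)f$, and this identity drives the whole proof.

## 1. Introduction

Let $K\subset\mathbb R^3$ be an oriented knot with group $\pi$ and cord algebra $\mathcal C_K$, and let $\mathbb F$ be any field. Ng [N2] observed that certain representations $\rho$ of $\pi$, now called KCH representations, induce augmentations $\epsilon_\rho$ of $\mathcal C_K$. The definitions are recalled in Section 2. Cornwell proved the converse.

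**Theorem** (Cornwell [C2, Theorem 1.2]). *Let $\epsilon:\mathcal C_K\to\mathbb F$ be an augmentation with $\epsilon(\mu)\ne1$. Then an irreducible KCH representation $\rho:\pi\to\mathrm{GL}(V)$ with $\epsilon_\rho=\epsilon$ can be constructed explicitly from $\epsilon$. Every irreducible KCH representation that induces $\epsilon$ is isomorphic to $(V,\rho)$.*

### Previous proofs

After treating two-bridge knots in [C1], Cornwell proved the theorem in [C2, §3]. He chooses meridians $\gamma_i^{-1}m\gamma_i$ that generate $\pi$ and takes $V$ to be the column space of the matrix $\big(\epsilon([\gamma_i\gamma_j^{-1}])\big)_{i,j}$. He then declares that $g\in\pi$ sends the $j$-th column to $\big(\epsilon([\gamma_i g\gamma_j^{-1}])\big)_i$.

It must be shown that this vector lies in $V$, that the rule respects linear relations among the columns, and that it is multiplicative. Cornwell does this by expanding words in the meridians, working over a localization of the cord algebra. Irreducibility and uniqueness need a second argument, which uses meridian subspaces, repeated quotients by trivial subrepresentations, and a comparison of ranks.

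Gao [G1, §4] removed the localization, treated $\epsilon(\mu)=1$, and interpreted the correspondence through microlocal sheaves. He later extended it to links [G2, G3]. His is the most direct construction I know in the literature. It keeps the column space and the expansion into words in meridians. The recent account of Gao, Gu, Li and Wang [GGLW, §2.1] uses the same model and refers to [C2] for irreducibility. A related categorical picture, in terms of perverse sheaves, is due to Berest, Eshmatov and Yeung [BEY].

### What is new

The contribution of this paper is the proof. We realize $V$ inside the space of all functions on $\pi$, where the group already acts by translation. This removes both parts of the earlier argument.

- There is no action whose well-definedness has to be proved, so no words are expanded.
- A nonzero function has a nonzero value. With the skein relation, this gives irreducibility at once, without quotients or rank comparisons.

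The isomorphism in the uniqueness statement is given by a formula. The construction involves no choice of generators or braid. The matrix model and its rank formula, which were the tools of the earlier proof, become a corollary. Section 4 derives them, and shows that the same argument gives Gao's unipotent case and Cornwell's extension to noncommutative rings.

Recovering a representation from the translates of a matrix coefficient is a classical idea. It underlies the Gelfand–Naimark–Segal construction and the Schützenberger–Fliess minimal representation of a rational series (see [BR]). Step 2 below is Cornwell's argument for the dimension bound in [C1]. No theorem from these sources is used.

## 2. Definitions

Let $e$ be the identity of $\pi$, and let $m,\ell\in\pi$ be a meridian and the preferred longitude, which commute. By the Wirtinger presentation, $\pi$ is generated by finitely many conjugates
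$$m_i=\gamma_i^{-1}m\gamma_i,\qquad i=1,\dots,r.$$

We use Ng's description of the cord algebra [N1], the one in which $\epsilon_\rho$ is defined in [N2, C2]. Thus $\mathcal C_K$ is the unital $\mathbb Z[\lambda^{\pm1},\mu^{\pm1}]$-algebra with generators $[g]$, for $g\in\pi$, and the following relations for all $x,y\in\pi$:

- **(R1)** $[e]=1-\mu$;
- **(R2)** $[mx]=[xm]=\mu[x]$ and $[\ell x]=[x\ell]=\lambda[x]$;
- **(R3)** $[xy]-[xmy]=[x][y]$ (the skein relation).

An *augmentation* is a unital ring homomorphism $\epsilon:\mathcal C_K\to\mathbb F$.

For a representation $\rho:\pi\to\mathrm{GL}(W)$ we write $gw$ for $\rho(g)w$. It is a *KCH representation* if $W$ has a basis $w_1,\dots,w_d$ in which $\rho(m)=\mathrm{diag}(\mu_0,1,\dots,1)$ with $\mu_0\neq1$. Since $\ell$ commutes with $m$, we then have $\ell w_1=\lambda_0w_1$ for a scalar $\lambda_0$. The *induced augmentation* is given by
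$$\epsilon_\rho(\mu)=\mu_0,\qquad \epsilon_\rho(\lambda)=\lambda_0,\qquad \epsilon_\rho([g])=(1-\mu_0)\,\rho(g)_{11}.$$

We restate this without a basis. A finite-dimensional representation $W$ is KCH if and only if there are a vector $u\in W$ and a linear form $\alpha$ on $W$ such that $\alpha(u)\ne0$ and
$$(1-m)w=\alpha(w)\,u\qquad\text{for all }w\in W.\tag{1}$$
In that case $W$ induces $\epsilon$ if and only if
$$mu=\epsilon(\mu)u,\qquad \ell u=\epsilon(\lambda)u,\qquad \alpha(gu)=\epsilon([g])\quad\text{for all }g\in\pi.\tag{2}$$

Indeed, given the basis, take $u=w_1$ and let $\alpha$ be $1-\mu_0$ times the first coordinate. Conversely, given $u$ and $\alpha$, take $w_1=u$ followed by a basis of $\ker\alpha$. Then $\rho(m)=\mathrm{diag}(\mu_0,1,\dots,1)$ with $\mu_0=1-\alpha(u)$, and $\alpha$ is again $1-\mu_0$ times the first coordinate.

## 3. Proof of the theorem

The group $\pi$ acts linearly on the space $\mathbb F^\pi$ of all functions $\pi\to\mathbb F$ by $(gv)(x)=v(xg)$. Define
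$$f(x)=\epsilon([x]),\qquad V=\operatorname{span}\{gf: g\in\pi\}\subset\mathbb F^\pi .$$
Then $V$ is a subrepresentation, and it is nonzero because $f(e)=1-\epsilon(\mu)\neq0$. We claim that
$$\boxed{\,(1-m)v=v(e)\,f\quad\text{for all }v\in V.\,}\tag{$*$}$$
Both sides are linear in $v$, so it suffices to take $v=yf$ with $y\in\pi$. Evaluated at $x$, the claim is then $f(xy)-f(xmy)=f(x)f(y)$, which holds by (R3).

**Step 1: $V$ is irreducible.** Let $0\ne v\in V$, and choose $g$ with $v(g)\neq0$. By $(*)$,
$$(1-m)gv=v(g)f.$$
So every subrepresentation containing $v$ contains $f$, and therefore equals $V$.

**Step 2: $V$ is finite-dimensional.** Let $U$ be the span of the vectors $f_i=\gamma_i^{-1}f$, for $1\le i\le r$. By $(*)$, for all $v\in V$,
$$(1-m_i)v=\gamma_i^{-1}(1-m)\gamma_iv=v(\gamma_i)\,f_i.\tag{3}$$
Thus $1-m_i$ and $m_i^{-1}-1=(1-m_i)m_i^{-1}$ both map $V$ into $U$. Hence $U$ is stable under each $m_i^{\pm1}$, and so under $\pi$. It therefore contains $\gamma_1f_1=f$, and $U=V$.

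**Step 3: $V$ is a KCH representation inducing $\epsilon$.** Identity $(*)$ is (1) with $u=f$ and $\alpha(v)=v(e)$, and $\alpha(u)=f(e)\ne0$. By (R2) we have $mf=\epsilon(\mu)f$ and $\ell f=\epsilon(\lambda)f$. Finally, $\alpha(gf)=f(g)=\epsilon([g])$. So (2) holds.

**Step 4: uniqueness.** Let $W$ be an irreducible KCH representation inducing $\epsilon$, with $u$ and $\alpha$ as in (1) and (2). Define a linear map
$$T:W\to\mathbb F^\pi,\qquad (Tw)(x)=\alpha(xw).$$
It is equivariant, since $(T(gw))(x)=\alpha(xgw)=(Tw)(xg)$. By (2), $Tu=f\ne0$. As $W$ is irreducible, $T$ is injective and the translates of $u$ span $W$. Hence $T$ is an isomorphism from $W$ onto the span of the translates of $f$, which is $V$. ∎

## 4. Complements

The proof of the theorem is complete. This section shows that it also yields the additional information provided by the longer arguments.

### 4.1. Matrices and rank

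The next statement recovers Cornwell's model and rank formula [C2, §3].

**Corollary 1.** *Let $E$ be the $r\times r$ matrix with entries $E_{ij}=\epsilon([\gamma_i\gamma_j^{-1}])$ and columns $E_1,\dots,E_r$. The map $R(v)=(v(\gamma_1),\dots,v(\gamma_r))$ identifies $V$ with the column space of $E$. In particular, $\dim V=\operatorname{rank}E\le r$. Under this identification, for $g\in\pi$ and $c=(c_1,\dots,c_r)$ in the column space,*
$$gE_j=\big(\epsilon([\gamma_ig\gamma_j^{-1}])\big)_{i=1}^r,\qquad m_ic=c-c_iE_i .$$

*Proof.* Suppose $R(v)=0$. By (3), $v$ is fixed by every $m_i$, hence by $\pi$. So $v$ is a constant function. It vanishes at $\gamma_1$, so $v=0$. Thus $R$ is injective.

The $f_j$ span $V$ by Step 2, and $R(f_j)=E_j$, so the image of $R$ is the column space. The first formula is the identity $(gf_j)(\gamma_i)=f(\gamma_ig\gamma_j^{-1})$, and the second is (3). ∎

### 4.2. The unipotent case

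Let $W$ be any representation on which $1-m$ has rank one. Then (1) holds with $u\ne0$ and $\alpha\neq0$, though possibly $\alpha(u)=0$. The pair $(u,\alpha)$ is unique up to replacing it by $(tu,t^{-1}\alpha)$ with $t\in\mathbb F^\times$. We say that $W$ *induces* $\epsilon$ if (2) holds. The following extension of the theorem is due to Gao [G1].

**Proposition 2.** *This defines a bijection between isomorphism classes of irreducible representations of $\pi$ on which $1-m$ has rank one, and augmentations $\epsilon$ such that $\epsilon([g])\neq0$ for some $g$.*

*Proof.* Let $W$ be such a representation. Each $h\in\{m,\ell\}$ commutes with $1-m$, so $\alpha(w)\,hu=\alpha(hw)\,u$ for all $w$. Hence there is $c_h\in\mathbb F^\times$ with $hu=c_hu$ and $\alpha(hw)=c_h\alpha(w)$ for all $w$. By (1), $c_m=1-\alpha(u)$. So the assignment
$$\mu\mapsto c_m,\qquad\lambda\mapsto c_\ell,\qquad[g]\mapsto\alpha(gu)$$
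respects (R1) and (R2). It respects (R3) because $\alpha\big(x(1-m)yu\big)=\alpha(xu)\,\alpha(yu)$. The values $\alpha(gu)$ are not all zero, since the translates of $u$ span $W$ and $\alpha\ne0$. So the map in the statement is well defined.

In Section 3, the hypothesis $f(e)\ne0$ served only to make $f$ nonzero and $m$ diagonalizable. If we assume only $f\neq0$, then $1-m$ still has rank one on $V$, because $(1-m)gf=f(g)f$. Steps 1–3 now give surjectivity, and Step 4 gives injectivity. ∎

### 4.3. Coefficients in a ring

Cornwell also proves existence, without irreducibility, for augmentations with values in any unital ring $S$ that send $1-\mu$ to a unit [C2, Theorem 3.5 and Corollary 3.7]. He allows the fully noncommutative cord algebra, in which $\lambda$ and $\mu$ need not be central. In each case the function $f(g)=\epsilon([g])$ satisfies the hypotheses below, and the conclusion is his definition of a KCH representation over $S$ inducing $\epsilon$.

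**Proposition 3.** *Let $\mu_0,\lambda_0\in S$ with $1-\mu_0$ a unit. Suppose that $f:\pi\to S$ satisfies $f(e)=1-\mu_0$ and, for all $x,y\in\pi$,*
$$f(xm)=f(x)\mu_0,\qquad f(x\ell)=f(x)\lambda_0,\qquad f(xy)-f(xmy)=f(x)f(y).$$
*Then $\pi$ acts linearly on a right $S$-module $V$ with generators $w_0,\dots,w_r$ such that:*

1. *$w_0$ has zero annihilator, $mw_0=w_0\mu_0$ and $\ell w_0=w_0\lambda_0$;*
2. *$mw_j=w_j$ for $j\ge1$;*
3. *$f(g)=(1-\mu_0)c_0$ whenever $gw_0=\sum_{j=0}^r w_jc_j$ with $c_j\in S$.*

*Proof.* Let $V$ be the right submodule of $S^\pi$ generated by the translates of $f$. The proofs of $(*)$ and Step 2 apply with scalars written on the right. They show that $(1-m)v=f\cdot v(e)$ for $v\in V$, and that the $f_j=\gamma_j^{-1}f$ generate $V$. Put
$$w_0=f,\qquad w_j=f_j-f\cdot f(e)^{-1}f_j(e)\quad(1\le j\le r).$$
These also generate $V$. Item 1 follows from the hypotheses, since $w_0(e)$ is a unit. For $j\ge1$ we have $w_j(e)=0$, which gives item 2. Item 3 follows by evaluating at $e$. ∎
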